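\documentclass[12pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb E}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Ga}{\mathrm{Gamma}}
\newcommand{\Be}{\mathrm{Beta}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\half}{\tfrac12}
\newcommand{\rmi}{\mathrm i}

\begin{document}

\title{Partition function of the doubly symmetric\\ log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baik and Rains solved last passage percolation for matrices symmetric about
both diagonals. We consider the same symmetry class at positive temperature,
for the log-gamma polymer. For odd order and a special value of the parameter
of the middle line, we show that the partition function is distributed as the
square of an ordinary log-gamma partition function divided by an independent
gamma variable of shape $1/2$. From this identity we derive the limit laws of
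the free energy of the homogeneous model, for both parities of the order and
all temperatures. They are of Tracy--Widom, Baik--Ben Arous--P\'ech\'e or
Gaussian type, according to the strength of the diagonal weights.
\end{abstract}

\section{Introduction}

A directed path in a matrix with positive entries goes from the upper left
entry to the lower right one by unit steps down and to the right. Its weight
is the product of the entries it visits, and the partition function of the
directed polymer is the sum of the weights of all such paths. The zero
temperature version of the model, last passage percolation, was solved by
Baik and Rains \cite{BR1,BR2,BR3} for the five symmetry classes of matrices
compatible with the direction of the paths, see also \cite{FR,BZ2}. One of
them consists of the matrices symmetric about both diagonals. We call such
matrices doubly symmetric.

A solvable model at positive temperature is the log-gamma polymer of
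Sepp\"al\"ainen \cite{Sep}. The law of its partition function was found by
Corwin, O'Connell, Sepp\"al\"ainen and Zygouras \cite{COSZ}. The program of
extending the results of Baik and Rains to this model was begun in \cite{OSZ}
with the matrices symmetric about the diagonal. Bisi, O'Connell and Zygouras
\cite{BOZ} continued it with the matrices symmetric about the antidiagonal.
Each of these cases needs its own volume-preserving version of the geometric
RSK correspondence. Here we impose the two symmetries together. For this class
we know of no earlier formula for the law of the partition function and of no
limit theorem.

In Section 2 we define the model and fold it onto a trapezoid. Its partition
function becomes a sum of squares of half-space partition functions. The
corresponding sum of first powers was studied by Bisi and Zygouras \cite{BZ1}
and by Barraquand and Wang \cite{BW}, and we recall the identity in law proved
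in the latter paper.

In Section 3 we obtain two local relations. The first is a known relation of
Yang--Baxter type, which exchanges two columns. The second holds at the
antidiagonal and requires that one of the columns have the parameter $1/2$.

In Section 4 we use these relations to move the middle column out of the
trapezoid, turning the squares into first powers one at a time. This gives the
exact law (\ref{main}) of the partition function for odd order, when the
middle line or the diagonal has the parameter $1/2$ and the central entry has
a prescribed law.

In Section 5 we remove these restrictions at the level of asymptotics. We
prove the limit theorem (\ref{limit}) for the homogeneous model of any order
and at any temperature. It shows that the phase transition found by Baik and
Rains for the doubly symmetric class persists at positive temperature.

We write $\Ga(a)$ for the gamma law of shape $a$ and scale $1$, where $\Ga(0)$
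is the point mass at $0$. The notation $w\sim\IG(a)$ means that
$1/w\sim\Ga(a)$. We often use the beta--gamma relation: $g\sim\Ga(a)$ and
$h\sim\Ga(b)$ are independent if and only if $g+h\sim\Ga(a+b)$ and
$g/(g+h)\sim\Be(a,b)$ are independent. The letter $S$ always denotes an
$\IG(1/2)$ variable independent of everything else, so that
\begin{equation}
\E\, e^{-t^2S/4}=e^{-t},\qquad t\ge0. \label{levy}
\end{equation}

\section{Log-gamma polymers related to doubly symmetric matrices}

Let $N=2n$ or $N=2n+1$, where $n\ge1$, and put $\bar\imath=N+1-i$. An
$N\times N$ matrix $W$ is doubly symmetric if
\[
W_{ij}=W_{ji}=W_{\bar\jmath\,\bar\imath}.
\]
Such a matrix is determined by its entries with $i\le j\le\bar\imath$.

Fix positive parameters $\alpha_1,\dots,\alpha_n$ and put
$\alpha_{\bar\imath}=\alpha_i$. For odd $N$ the middle line has its own
parameter $\alpha_{n+1}=\beta$. We also need a diagonal parameter $\zeta$ and
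a central parameter $\kappa>0$. We assume that $\alpha_i+\beta>0$ and
$\alpha_i+\zeta>0$ for $i\le n$. In the doubly symmetric log-gamma polymer the
entries with $i\le j\le\bar\imath$ are independent, and
\begin{equation}
\begin{aligned}
W_{ij}&\sim\IG(\alpha_i+\alpha_j), && i<j<\bar\imath,\\
2W_{ii}&\sim\IG(\alpha_i+\zeta), && i\le n,\\
2W_{i\bar\imath}&\sim\IG(\alpha_i), && i\le n,\\
4W_{n+1,n+1}&\sim\IG(\kappa), && N=2n+1.
\end{aligned}\label{model}
\end{equation}
The laws on the diagonal and on the antidiagonal are those of \cite{OSZ} and
\cite{BOZ} respectively. The factors $2$ and $4$ are the orders of the
stabilizers of the cells. With them the exponential part of the joint density
is $\exp(-\frac14\sum_{i,j=1}^N1/W_{ij})$. We denote the partition function of
$W$ by $Z_N$.

It is convenient to allow any number $m\ge0$ of middle columns, with
parameters $\boldsymbol\beta=(\beta_1,\dots,\beta_m)$ such that
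$\alpha_i+\beta_k>0$. Consider the trapezoid formed by the cells $(i,j)$ with
\[
1\le i\le n,\qquad i\le j\le 2n+m+1-i.
\]
Row $i$ has the parameter $\alpha_i$. From left to right, the columns have the
parameters
\[
\alpha_1,\dots,\alpha_n,\ \beta_1,\dots,\beta_m,\ \alpha_n,\dots,\alpha_1.
\]
The last cell of each row is called terminal. The other cells carry
independent weights. The weight of the cell $(i,i)$ has the law
$\IG(\alpha_i+\zeta)$. The weight of any other nonterminal cell has the law
$\IG(a+b)$, where $a$ and $b$ are the parameters of its row and column.

For a nonterminal cell let $T(i,j)$ be the sum of the weights of the paths
from $(1,1)$ to $(i,j)$ inside the trapezoid. Outside the trapezoid put $T=0$.
Let $U_i$ be the sum of the values of $T$ at the left and upper neighbours of
the terminal cell of row $i$, and put $M=T(n,n+m)$. Note that $M\le U_n$.
Finally, take independent terminal weights $w_i\sim\IG(\alpha_i)$ and
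$\tilde w_i\sim\IG(2\alpha_i)$, and define
\[
Q_n(\boldsymbol\beta)=\sum_{i=1}^n w_iU_i^2,\qquad
L_n(\boldsymbol\beta)=\sum_{i=1}^n \tilde w_iU_i .
\]

Return to the matrix $W$ and let $m=N-2n$. Give the cells of the trapezoid the
weights $W_{ij}$, doubled on the diagonal, and put $w_i=2W_{i\bar\imath}$. Let
$P(i,j)$ be the sum of the weights of all paths in $W$ from $(1,1)$ to
$(i,j)$. For $i\ge2$ we have $P(i,i)=2W_{ii}P(i-1,i)$. By induction,
$P(i,j)=P(j,i)=T(i,j)/2$ for all nonterminal cells of the trapezoid.

A path from $(1,1)$ to $(N,N)$ visits the antidiagonal exactly once.
Reflecting its second half in the antidiagonal we obtain
\[
Z_N=\sum_{i=1}^N W_{i\bar\imath}\,
\bigl[P(i-1,\bar\imath)+P(i,\bar\imath-1)\bigr]^2,
\]
where $P=0$ outside the matrix. For $i\le n$ the terms with the indices $i$
and $\bar\imath$ are both equal to $w_iU_i^2/8$. For odd $N$ the central term
is $W_{n+1,n+1}M^2$. Therefore
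\begin{equation}
4Z_{2n}=Q_n(\varnothing),\qquad
4Z_{2n+1}=Q_n(\beta)+4W_{n+1,n+1}M^2. \label{fold}
\end{equation}

The law of the linear sum $L_n$ is known. Let $Y_n(\zeta;\boldsymbol\beta)$ be
the partition function of an $n\times(n+m+1)$ matrix with independent entries
of the laws $\IG(\alpha_i+b_j)$, where
\[
(b_1,\dots,b_{n+m+1})=(\zeta,\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_m).
\]
This is the ordinary log-gamma polymer, with no symmetry. For $m=0$ we write
$Y_n(\zeta)$. Barraquand and Wang \cite[Theorem 1.4]{BW} proved that, for all
$n\ge1$, $m\ge0$ and all parameters as above,
\begin{equation}
L_n(\boldsymbol\beta)\eqd Y_n(\zeta;\boldsymbol\beta). \label{bw}
\end{equation}
Our task is thus to pass from the quadratic sums (\ref{fold}) to linear ones.

\section{Local relations involving the middle column}

Consider two adjacent columns with $k\ge0$ rows and with the parameters $a$
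and $b$, in this order. They carry independent weights
$p_i\sim\IG(\alpha_i+a)$ and $q_i\sim\IG(\alpha_i+b)$. Given nonnegative
inputs $v_1,\dots,v_k$ on the left, the partition functions in the two columns
are
\begin{equation}
x_i=p_i(v_i+x_{i-1}),\qquad y_i=q_i(x_i+y_{i-1}),\qquad x_0=y_0=0.
\label{strip}
\end{equation}
Let $x_i'$ and $y_i'$ be defined in the same way for the order $b,a$ of the
parameters.

Assume that $a>b$, and take $r_k\sim\Ga(a-b)$ independent of the weights. One
can regard it as the weight of an auxiliary edge joining the bottom cells of
the two columns. To move this edge upwards, define successively for
$i=k,\dots,1$
\[
p_i'=p_i(1+r_iq_i),\qquad q_i'=\frac{q_i}{1+r_iq_i},\qquad
r_{i-1}=\frac{r_iq_i}{p_i(1+r_iq_i)} .
\]
Suppose that $p_i$, $q_i$ and $r_i\sim\Ga(a-b)$ are independent. Then
$1/q_i'=1/q_i+r_i$ and $B=1/(1+r_iq_i)$ are independent, with the laws
$\Ga(\alpha_i+a)$ and $\Be(\alpha_i+b,a-b)$. Further, $1/p_i'=B/p_i$ and
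$r_{i-1}=(1-B)/p_i$. Hence $p_i'$, $q_i'$ and $r_{i-1}$ are independent, with
the laws $\IG(\alpha_i+b)$, $\IG(\alpha_i+a)$ and $\Ga(a-b)$. After $k$ steps
we have independent weights $p_i',q_i'$ for the order $b,a$, and we may use
them to construct $x_i'$ and $y_i'$.

With this construction $x_i'=x_i+r_iy_i$ and $y_i'=y_i$ for all $i$. Indeed,
this is true for $i=0$. If it is true for $i-1$, then, since
$p_i'r_{i-1}=r_iq_i$,
\begin{align*}
x_i'&=p_i'(v_i+x_{i-1}+r_{i-1}y_{i-1})=(1+r_iq_i)x_i+r_iq_iy_{i-1}
=x_i+r_iy_i,\\
y_i'&=q_i'(x_i'+y_{i-1})=q_i'(1+r_iq_i)(x_i+y_{i-1})=y_i .
\end{align*}
Thus, for $a\ge b$ and an independent $r\sim\Ga(a-b)$,
\begin{equation}
(x_k+ry_k,\ y_1,\dots,y_k)\eqd(x_k',\ y_1',\dots,y_k'), \label{yb}
\end{equation}
the case $a=b$ being trivial. In particular, the law of $(y_1,\dots,y_k)$ is
symmetric in $a$ and $b$. The change of weights used here is a form of the
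geometric $R$-matrix \cite{NY,LP}, and the symmetry in the parameters is well
known \cite{COSZ}.

We turn to the relation at a terminal cell. Fix $\alpha>0$ and $t>0$, and let
\[
c\sim\IG(\alpha+\half),\qquad w\sim\IG(\alpha),\qquad
\tilde w\sim\IG(2\alpha)
\]
be independent. For $x,y\ge0$ define
\begin{align*}
F_\alpha(x,y)&=\E\exp\bigl(-tcx-\tfrac14t^2w(cx+y)^2\bigr),\\
G_\alpha(x,y)&=\E\exp\bigl(-2t\tilde wx-ty\bigr).
\end{align*}
To compare these functions introduce
$\varphi(\tau)=\E\exp(-\tau-\tau^2w/4)$, so that
\[
F_\alpha(x,y)=e^{ty}\,\E\,\varphi\bigl(t(cx+y)\bigr).
\]

By (\ref{levy}) we have $\varphi(\tau)=\E\exp(-\tau^2(S+w)/4)$. The
beta--gamma relation gives $1/(S+w)=gB(1-B)$, where $g\sim\Ga(\alpha+\half)$
and $B\sim\Be(\half,\alpha)$ are independent. Therefore, for
$\operatorname{Re}s>0$,
\begin{align}
\int_0^\infty\tau^{s-1}\varphi(\tau)\,d\tau
&=2^{s-1}\,\Gamma(\tfrac s2)\,
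\frac{\Gamma(\alpha+\frac12+\frac s2)\,\Gamma(\frac12+\frac s2)\,
\Gamma(\alpha+\frac s2)}
{\sqrt\pi\,\Gamma(\alpha)\,\Gamma(\alpha+\frac12+s)}\notag\\
&=2^{-s}\,\Gamma(s)\,
\frac{\Gamma(2\alpha+s)\,\Gamma(\alpha+\frac12)}
{\Gamma(2\alpha)\,\Gamma(\alpha+\frac12+s)} . \label{mellin}
\end{align}
The second equality follows from the duplication formula for the gamma
function. The factor $2^{-s}\Gamma(s)$ is the Mellin transform of
$e^{-2\tau}$.

Let first $\alpha\ge1/2$. Take an independent $r\sim\Ga(\alpha-\half)$ and put
$\rho=1+rc$. Then $1/\rho\sim\Be(\alpha+\half,\alpha-\half)$, where for
$\alpha=1/2$ this means that $\rho=1$. Hence $\E\rho^{-s}$ is the reciprocal
of the last fraction in (\ref{mellin}). By the uniqueness of the Mellin
transform,
\[
\E\,\varphi(\tau\rho)=e^{-2\tau},\qquad \tau\ge0.
\]
The variable $c/\rho=1/(1/c+r)$ has the law $\IG(2\alpha)$ and is independent
of $\rho$. Moreover,
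\[
c(x+ry)+y=\rho\,\bigl[(c/\rho)x+y\bigr].
\]
Averaging first over $\rho$ we find that
$\E F_\alpha(x+ry,y)=e^{ty}\,\E\exp(-2t(\tilde wx+y))$, that is,
\begin{equation}
\E\,F_\alpha(x+ry,\,y)=G_\alpha(x,y),\qquad r\sim\Ga(\alpha-\half).
\label{refl1}
\end{equation}

Let now $\alpha\le1/2$. Take an independent $r\sim\Ga(\half-\alpha)$ and put
$\rho=1+r\tilde w$. This time $1/\rho\sim\Be(2\alpha,\half-\alpha)$, and
$\E\rho^{-s}$ equals the last fraction in (\ref{mellin}). Hence
$\varphi(\tau)=\E e^{-2\tau\rho}$. The variable $\tilde w/\rho$ has the law
$\IG(\alpha+\half)$ and is independent of $\rho$. Consequently
\[
\E\,G_\alpha(x+ry,y)
=e^{ty}\,\E\exp\bigl(-2t\rho\,[(\tilde w/\rho)x+y]\bigr)
=e^{ty}\,\E\,\varphi\bigl(t(cx+y)\bigr),
\]
and we obtain
\begin{equation}
\E\,G_\alpha(x+ry,\,y)=F_\alpha(x,y),\qquad r\sim\Ga(\half-\alpha).
\label{refl2}
\end{equation}
In both cases $r$ has exactly the law which relation (\ref{yb}) requires for
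exchanging two columns with the parameters $\alpha$ and $1/2$.

\section{Special value of the middle parameter and partition function}

Consider a trapezoid whose last middle column has the parameter $1/2$. We call
this column special. Denote the columns to its right by $C_n,\dots,C_1$. The
column $C_j$ has the parameter $\alpha_j$, occupies the rows $1,\dots,j$, and
ends with the terminal cell of row $j$. Fix all weights to the left of the
special column. They enter only through nonnegative inputs $v_1,\dots,v_n$.

We move the special column to the right by means of the auxiliary edge of
Section 3. For square ice, the middle line of a symmetric domain of odd order
was moved with the help of an auxiliary crossing by Razumov and Stroganov
\cite{RS}.

For $k=0,\dots,n$ let $A_k$ be the array formed by the columns
$C_n,\dots,C_{k+1}$, the first $k$ cells of the special column, and the
columns $C_k,\dots,C_1$, in this order (see Figure \ref{fig}). Its nonterminal
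weights are independent, with the laws determined by the row and column
parameters as before. The inputs on the left are $v_1,\dots,v_n$.

\begin{figure}[ht]
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\begin{array}{cccc}
\circ&\bullet&\bullet&\blacksquare\\ \circ&\bullet&\blacksquare&\\
\circ&\blacksquare&&
\end{array}&
\begin{array}{cccc}
\bullet&\circ&\bullet&\blacksquare\\ \bullet&\circ&\blacksquare&\\
\square&&&
\end{array}&
\begin{array}{cccc}
\bullet&\bullet&\circ&\blacksquare\\ \bullet&\square&&\\ \square&&&
\end{array}&
\begin{array}{ccc}
\bullet&\bullet&\square\\ \bullet&\square&\\ \square&&
\end{array}\\[2em]
A_3&A_2&A_1&A_0
\end{array}
\]
\caption{The arrays $A_k$ for $n=3$. Open circles form the special column.
Filled and open squares are the terminal cells which contribute to
(\ref{Hk}) quadratically and linearly.}\label{fig}
\end{figure}

Define $U_1,\dots,U_n$ for the array $A_k$ as in Section 2. Let $M$ be the
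partition function at the bottom cell of its special column, with $M=0$ for
$k=0$. Put
\begin{equation}
H_k=\E\exp\Bigl(-2t\sum_{j>k}\tilde w_jU_j-tM-\frac{t^2}4\sum_{j\le k}w_jU_j^2
\Bigr). \label{Hk}
\end{equation}
A linear term of this kind accompanies the quadratic boundary potential also
in the Mellin--Barnes representation of the wave functions of the $BC$ Toda
chain \cite{IS,BDK}. We do not need that representation.

Let us compare $H_k$ and $H_{k-1}$ for $1\le k\le n$. The columns
$C_n,\dots,C_{k+1}$ are common to the two arrays, and we condition on their
weights. This fixes the first sum in (\ref{Hk}). It also fixes the inputs
$u_1,\dots,u_k$ to the remaining columns, which for $k=n$ are
$v_1,\dots,v_n$. The columns $C_{k-1},\dots,C_1$ are common as well. Given
their inputs $\boldsymbol y=(y_1,\dots,y_{k-1})$, put
\[
\Phi(\boldsymbol y)=\E\exp\Bigl(-\frac{t^2}4\sum_{j<k}w_jU_j^2\Bigr).
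\]

In $A_k$ the first $k-1$ rows of the special column and of $C_k$ form a pair
of columns (\ref{strip}), with the parameters $1/2,\alpha_k$ and the inputs
$u_1,\dots,u_{k-1}$. Denote their partition functions by $x_i$ and $y_i$. In
row $k$ we have
\[
M=c\,(u_k+x_{k-1}),\qquad U_k=M+y_{k-1},
\]
where $c\sim\IG(\alpha_k+\half)$ is the last weight of the special column.
Hence, apart from the fixed factor, the conditional expectation in $H_k$ is
\begin{equation}
\E\bigl[F_{\alpha_k}(u_k+x_{k-1},\,y_{k-1})\,\Phi(\boldsymbol y)\bigr].
\label{before}
\end{equation}

In $A_{k-1}$ the same two columns stand in the order $\alpha_k,1/2$. Denote
their partition functions by $x_i'$ and $y_i'$. Now $U_k=u_k+x_{k-1}'$ and
$M=y_{k-1}'$. Apart from the same fixed factor, the conditional expectation in
$H_{k-1}$ is
\begin{equation}
\E\bigl[G_{\alpha_k}(u_k+x_{k-1}',\,y_{k-1}')\,\Phi(\boldsymbol y')\bigr].
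\label{after}
\end{equation}

If $\alpha_k\ge1/2$, relation (\ref{yb}) allows us to replace
$(x_{k-1},\boldsymbol y)$ in (\ref{before}) by
$(x_{k-1}'+ry_{k-1}',\boldsymbol y')$, where $r\sim\Ga(\alpha_k-\half)$ is
independent. Averaging over $r$ by (\ref{refl1}) gives (\ref{after}). If
$\alpha_k\le1/2$, relation (\ref{yb}) allows us to replace
$(x_{k-1}',\boldsymbol y')$ in (\ref{after}) by
$(x_{k-1}+ry_{k-1},\boldsymbol y)$, where $r\sim\Ga(\half-\alpha_k)$.
Averaging by (\ref{refl2}) gives (\ref{before}). For $k=1$ the argument
applies with $x_0=y_0=0$ and $\Phi=1$. Thus $H_k=H_{k-1}$ in all cases, and so
$H_n=H_0$.

Now average over the weights to the left of the special column. The array
$A_0$ belongs to the trapezoid from which this column has been removed. Hence,
for every $\boldsymbol\beta$,
\[
\E\exp\Bigl(-tM-\frac{t^2}4\,Q_n(\boldsymbol\beta,\half)\Bigr)
=\E\exp\bigl(-2tL_n(\boldsymbol\beta)\bigr),\qquad t>0.
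\]
By (\ref{levy}) the two sides are the Laplace transforms, at the point
$t^2/4$, of $Q_n(\boldsymbol\beta,\half)+SM^2$ and of
$4SL_n(\boldsymbol\beta)^2$. Together with (\ref{bw}) this yields
\begin{equation}
Q_n(\boldsymbol\beta,\half)+SM^2\eqd4S\,Y_n(\zeta;\boldsymbol\beta)^2 .
\label{general}
\end{equation}
For empty $\boldsymbol\beta$ the left-hand side is, by (\ref{fold}), the
variable $4Z_{2n+1}$ of the model with $\beta=\kappa=1/2$.

The special value can also be put on the diagonal, because the law of
$Z_{2n+1}$ is symmetric in $\zeta$ and $\beta$. This is a variant of a
symmetry of the half-space polymer found in \cite{BBC}, and it follows from
(\ref{yb}). By (\ref{fold}) it is enough to prove the symmetry for the vector
$(T(i,n+1))_{i\le n}$.

For $1\le k\le n$ modify the first $n+1$ columns of the trapezoid as follows.
Delete the diagonal cells of the first $k$ rows, and insert after the $k$th
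column a new column with $k$ rows and the parameter $\zeta$. The paths start
at the first cell of the first row. Call the resulting array $D_k$. The array
$D_1$ is the original one. For $k<n$, exchange in $D_k$ the first $k$ rows of
the new column and of its right neighbour. The rest of the array depends on
these cells only through $y_1,\dots,y_k$, and the law of this vector does not
change. After the exchange the diagonal cell of row $k+1$, whose weight has
the law $\IG(\alpha_{k+1}+\zeta)$, lies below the new column. So we have
obtained $D_{k+1}$. Finally, in $D_n$ the last two columns have $n$ rows and
the parameters $\zeta,\beta$, and one more application of (\ref{yb}) gives the
symmetry.

We have proved our main identity. \emph{Let $N=2n+1$ and $\kappa=1/2$ in the
model (\ref{model}). Suppose that one of the parameters $\beta$, $\zeta$
equals $1/2$, and denote the other by $\eta$. Then for all positive
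$\alpha_1,\dots,\alpha_n$ and all $\eta>-\min_{i\le n}\alpha_i$}
\begin{equation}
Z_{2n+1}\eqd S\,Y_n(\eta)^2,\qquad\text{\emph{that is,}}\qquad
\E\,e^{-uZ_{2n+1}}=\E\,e^{-2\sqrt u\,Y_n(\eta)},\quad u>0. \label{main}
\end{equation}
For $\beta=1/2$ the central entry has the same shape parameter as any other
antidiagonal entry, namely the parameter of its row. For $\zeta=1/2$ we may
take $\alpha_1=\dots=\alpha_n=\beta$, so that the identity covers identically
distributed bulk weights with an arbitrary shape parameter.

The Laplace transform of $Y_n(\eta)$ is known \cite{COSZ,OSZ}. Using it in the
form given in \cite[Section 1.3]{BW}, we can write (\ref{main}) as
\begin{multline*}
\E\,e^{-uZ_{2n+1}}=\frac1{(2\pi\rmi)^n\,n!}\int_{(\mu+\rmi\mathbb R)^n}
\prod_{i=1}^n(2\sqrt u)^{\alpha_i-\lambda_i}
\frac{\Gamma(\lambda_i+\eta)}{\Gamma(\alpha_i+\eta)}\\
\times\prod_{i,j=1}^n
\frac{\Gamma(\lambda_i-\alpha_j)\,\Gamma(\lambda_i+\alpha_j)}
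{\Gamma(\alpha_i+\alpha_j)}
\prod_{i\ne j}\frac1{\Gamma(\lambda_i-\lambda_j)}\,
d\lambda_1\cdots d\lambda_n,
\end{multline*}
where $\mu>\max_{i\le n}\alpha_i$.

\section{Homogeneous weights and limit laws}

Let now $\alpha_1=\dots=\alpha_n=\beta=\alpha$, where $\alpha>0$ is fixed, and
let $\kappa>0$ be fixed and arbitrary. Denote by $\psi$ the digamma function
and put $\sigma=(-\psi''(\alpha))^{1/3}$. We consider three regimes for the
diagonal parameter $\zeta=\zeta_n$:
\begin{itemize}
\item[(a)] $\zeta>0$ is fixed;
\item[(b)] $\sigma n^{1/3}\zeta_n\to\omega$, where $\omega\in\mathbb R$;
\item[(c)] $\zeta\in(-\alpha,0)$ is fixed.
\end{itemize}
In the regimes (a) and (b) put $f=-2\psi(\alpha)$ and $d_n=\sigma n^{1/3}$. In
the regime (c) put
\[
f=-\psi(\alpha+\zeta)-\psi(\alpha-\zeta),\qquad
d_n=n^{1/2}\bigl[\psi'(\alpha+\zeta)-\psi'(\alpha-\zeta)\bigr]^{1/2}.
\]
For the polymer without symmetry it is known, see \cite{BCD} and
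\cite[Section 1.4]{BW}, that
\begin{equation}
\frac{\log Y_n(\zeta_n)-nf}{d_n}\ \longrightarrow\ \xi \label{known}
\end{equation}
in law. In the regime (a) the variable $\xi$ has the GUE Tracy--Widom law. In
the regime (b) it has the rank one Baik--Ben Arous--P\'ech\'e law \cite{BBP}
with the parameter $\omega$, the sign being chosen so that the GUE law is
recovered as $\omega\to+\infty$. In the regime (c) it is standard normal. The
convergence (\ref{known}) with the data of the regime (a) holds also for the
partition function of an $n\times n$ matrix with independent $\IG(2\alpha)$
entries \cite{KQ,BCD}.

Identity (\ref{main}) does not apply directly to this model, and we need some
comparisons. For sequences of positive random variables write
$X_n\lesssim X_n'$ if $(\log X_n-\log X_n')^+/d_n\to0$ in probability. Write
$X_n\approx X_n'$ if this holds in both directions. Call $X_n$ regular if
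$(\log X_n-2nf)/(2d_n)$ converges in law to $\xi$.

We use the following observation. Suppose that real variables $\xi_n$ and
$\xi_n'$ converge in law to the same limit and that $(\xi_n-\xi_n')^+\to0$ in
probability. Then the mean and the positive part of the bounded variable
$\arctan\xi_n-\arctan\xi_n'$ tend to zero, so this variable tends to zero in
probability. By tightness, $\xi_n-\xi_n'\to0$ in probability. It follows that
\begin{equation}
\begin{gathered}
\text{if $X_n\lesssim X_n'\lesssim X_n''$ and $X_n$, $X_n''$ are regular,}\\
\text{then $X_n\approx X_n'\approx X_n''$ and $X_n'$ is regular.}
\end{gathered}\label{squeeze}
\end{equation}

We first show that $Y_n(\zeta_n;b)^2$ is regular for each fixed $b>0$. In the
$n\times(n+2)$ matrix which defines it, let $J_k$ and $J_k^+$ be the partition
functions of the paths from $(k,2)$ to $(n,n+1)$ and to $(n,n+2)$
respectively. Let $\pi_k$ be the product of the first $k$ entries of the first
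column. Then
\[
Y_n(\zeta_n)=\sum_{k=1}^n\pi_kJ_k,\qquad
Y_n(\zeta_n;b)=\sum_{k=1}^n\pi_kJ_k^+ .
\]
A path from $(1,2)$ to $(n,n+1)$ must meet a path from $(k,2)$ to $(n,n+2)$.
Exchanging their tails at the first common cell is injective and preserves the
product of the weights. Hence $J_1J_k^+\le J_1^+J_k$. If $e_n\sim\IG(\alpha+b)$
is the entry at $(n,n+2)$, we obtain
\[
e_n\le\frac{Y_n(\zeta_n;b)}{Y_n(\zeta_n)}\le\frac{J_1^+}{J_1}.
\]
Here $J_1$ is the partition function of a homogeneous $n\times n$ matrix. A
rotation of the matrix by a half-turn shows that $J_1^+\eqd Y_n(b)$. Thus
$\log J_1$ and $\log J_1^+$ both satisfy (\ref{known}) with the data of the
regime (a). Since $J_1^+\ge e_nJ_1$, the observation above gives
$n^{-1/3}\log(J_1^+/J_1)\to0$ in probability. In all three regimes
$n^{1/3}=O(d_n)$. Therefore $Y_n(\zeta_n;b)\approx Y_n(\zeta_n)$, and
$Y_n(\zeta_n;b)^2$ is regular.

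Next, since $M\le U_n$, for any list of middle parameters and any positive
variable $V$ we have
\begin{equation}
Q_n\le Q_n+VM^2\le(1+V/w_n)\,Q_n. \label{centre}
\end{equation}
If the law of $V$ does not depend on $n$, then $Q_n+VM^2\approx Q_n$. Taking
$V=S$ and using (\ref{general}), we conclude that $Q_n(\half)$ and
$Q_n(b,\half)$ are regular.

Every path to a terminal cell crosses each middle column. The paths which
visit only one cell of a given middle column are in bijection with the paths
of the trapezoid from which this column is deleted. Hence $Q_n$ is at least
the corresponding sum for the smaller trapezoid multiplied by the square of
the least weight in the column. The reciprocal of this least weight is the
maximum of $n$ gamma variables of a fixed shape, and it is $O(\log n)$ in
probability. So, for a deleted column with a fixed parameter,
\begin{equation}
Q_n(\text{column deleted})\lesssim Q_n(\text{column present}).
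\label{delete}
\end{equation}

Consider now a trapezoid with one middle column. Regard $Q_n$ as a function
$Q[h]$ of the logarithms $h=(h_1,\dots,h_n)$ of the weights in this column,
the other weights being kept the same. A path meets the column in an interval
of rows. Writing $h(I)=\sum_{i\in I}h_i$, we therefore have
\[
Q[h]=\sum_{I,I'}q_{I,I'}\,e^{h(I)+h(I')},
\]
where $I$ and $I'$ run over the intervals in $\{1,\dots,n\}$, and the
coefficients are nonnegative and do not depend on $h$. By H\"older's
inequality $\log Q[h]$ is a convex function of $h$. Moreover, if
$h(I)\le h'(I)+K$ for all $I$, then $Q[h]\le e^{2K}Q[h']$.

Suppose that the differences $\varepsilon_i=h_i-h_i'$ are independent, with a
common law that has a negative mean and finite exponential moments near zero.
Then $\E e^{\theta\varepsilon_1}\le1$ for some $\theta>0$. The probability
that $\varepsilon(I)>K$ for some $I$ is at most $n^2e^{-\theta K}$. Taking
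$K=3\theta^{-1}\log n$ we find that in this situation
\begin{equation}
Q[h]\lesssim Q[h']. \label{drift}
\end{equation}

Choose $b$ with $0<b<\min(\alpha,\half)$. Let $h^b$, $h^{1/2}$ and $h^\alpha$
be the logarithms of the weights of three independent columns with the
parameters $b$, $1/2$ and $\alpha$. An entry of $h^a$ has the mean
$-\psi(\alpha+a)$, which strictly decreases in $a$, and it has finite
exponential moments near zero. Construct $Q_n(b,\half)$ from the columns $h^b$
and $h^{1/2}$. By (\ref{drift}) and (\ref{delete}),
\[
Q[h^{1/2}]\lesssim Q[h^b]\lesssim Q_n(b,\half).
\]
The two outer sequences are regular, so (\ref{squeeze}) gives
$Q[h^b]\approx Q[h^{1/2}]$. Another application of (\ref{drift}) gives
\[
Q[h^\alpha]\lesssim Q[h^b]\approx Q[h^{1/2}].
\]
For the opposite bound choose $p\in(0,1)$ so small that
\[
-\psi(\alpha+\half)<-p\,\psi(2\alpha)-(1-p)\,\psi(\alpha+b).
\]
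Then (\ref{drift}) and the convexity imply
\[
Q[h^{1/2}]\lesssim Q[ph^\alpha+(1-p)h^b]\le Q[h^\alpha]^p\,Q[h^b]^{1-p}
\approx Q[h^\alpha]^p\,Q[h^{1/2}]^{1-p}.
\]
Since $p$ is fixed, $Q[h^{1/2}]\lesssim Q[h^\alpha]$. Thus
$Q_n(\alpha)=Q[h^\alpha]$ is regular. By (\ref{fold}) and (\ref{centre}), with
$V=4W_{n+1,n+1}$, the sequence $Z_{2n+1}$ is regular.

It remains to treat even orders. Removing the last row from the trapezoid with
$n$ rows and no middle columns, we obtain the trapezoid with $n-1$ rows and
two middle columns of parameter $\alpha$. The variables $U_1,\dots,U_{n-1}$ do
not change. Using also (\ref{delete}), we have on a common probability space
\[
Q_{n-1}(\alpha)\lesssim Q_{n-1}(\alpha,\alpha)\le Q_n(\varnothing)
\lesssim Q_n(\alpha),
\]
where all sums have the diagonal parameter $\zeta_n$. A shift of $n$ by one
changes neither the regime nor the limit, so the two outer sequences are
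regular. By (\ref{squeeze}) and (\ref{fold}), the sequence $Z_{2n}$ is
regular.

Combining the two parities we arrive at the limit theorem. \emph{For every
$\alpha>0$ and $\kappa>0$, and in each of the regimes (a), (b) and (c), the
partition function of the homogeneous doubly symmetric log-gamma polymer
satisfies
\begin{equation}
\frac{\log Z_N-Nf}{2d_n}\ \longrightarrow\ \xi,\qquad n=\lfloor N/2\rfloor,
\label{limit}
\end{equation}
in law as $N\to\infty$.} The fluctuations thus follow the GUE Tracy--Widom law
for $\zeta>0$ and the Gaussian law for $\zeta<0$, with the
Baik--Ben Arous--P\'ech\'e laws in the critical window. For $\zeta=0$ the
limiting distribution function is the square of the GOE Tracy--Widom
distribution function \cite{BBP}. These are the laws found by Baik and Rains
\cite{BR2,BR3} for the doubly symmetric class at zero temperature.

Our exact formula requires an odd order and the special values of the
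parameters stated before (\ref{main}). For even orders, and for other values
of these parameters, we have not obtained the law of $Z_N$ at finite $N$.

\end{document}
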